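# Quantile autoregressive modeling with nearly as many lags as observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order of a quantile autoregressive (QAR) model is identified from a plot of the sample quantile partial autocorrelation function (QPACF), but the available theory treats one fixed lag at a time. In this paper, we obtain the distribution of the whole plot, jointly over quantiles and over all lags up to $n/(\log n)^A$, when the fits use the convolution-smoothed check loss with a standard bandwidth. Apart from the logarithmic factor, this is the largest possible range. No penalty, sample splitting or bias correction is needed. Beyond a polylogarithmic lag, the sample QPACFs behave as independent standardized Brownian bridges in the quantile level, even for conditionally heteroscedastic series. This yields distribution-free simultaneous bands, a diagnostic test and consistent order identification. For autoregressions with independent errors, all slope estimates are asymptotically normal over the same range of orders. The plot also locates a weak remote lag at the optimal rate, with the optimal constant under Laplace noise.

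## 1 Introduction

Quantile regression (Koenker and Bassett, 1978) is now a standard tool for time series, largely through the QAR model of Koenker and Xiao (2006). Li, Li and Tsai (2012) brought the Box–Jenkins approach to this model. They introduced the QPACF, showed that it cuts off after the true order, and proved that its sample version is asymptotically normal at each fixed lag beyond that order. In practice, however, one inspects many lags and several quantiles and looks for the last spike. The value at lag $k$ requires a fit with $k$ parameters. Two questions therefore arise: how far can the plot be extended, and what is its joint distribution?

Related results cover only a small part of the possible range $k<n/2$. For least squares autoregressions, Berk (1974) and Lewis and Reinsel (1985) require $k^3/n\to0$. The simultaneous bands of Jirak (2012) for Yule–Walker estimates allow $k=n^{\delta}$ with $\delta<1/2$. Xiao and Wu (2014) reach longer lags for autocovariances, which involve no fitted model. For quantile regression with independent observations, Welsh (1989) and He and Shao (2000) need roughly $k^3/n\to0$. He et al. (2023) relax this to $k^{8/3}/n\to0$ by the convolution smoothing of Fernandes, Guerre and Horta (2021).

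Arguments that bound the Bahadur remainder in Euclidean norm cannot pass $k=\sqrt n$, since its quadratic term is already of order $k/n$. Leave-one-out methods for M-estimation go further (El Karoui et al., 2013; Lei, Bickel and El Karoui, 2018), but they use a design that is independent of the errors. In an autoregression, each column of the design is a shifted copy of the response.

This paper answers both questions for the smoothed QPACF and all $k\le n/(\log n)^A$. To our knowledge, no distribution theory was previously available for the QPACF at diverging lags. We expand the estimator to an order that grows with $n$, and show that the nonlinear terms contribute very little to any one remote coordinate. Expansions indexed by trees are classical (Butcher, 1963), and Bayati, Lelarge and Montanari (2015) use them for matrices with independent entries. Bounding moments by counting solutions of linear equations comes from the theory of random Toeplitz matrices (Hammond and Miller, 2005; Bryc, Dembo and Jiang, 2006). The new step is a rank inequality for arbitrary forests, which gains a factor $k^{-1/2}$ at every order.

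Section 2 defines the QPACF and its smoothed sample version. Section 3 treats identification, estimation and diagnostics. Section 4 gives examples and the optimality result, and Section 5 discusses what remains open. All proofs are in the Appendix.

## 2 Correlations

### 2.1 Quantile partial autocorrelation

Let $\{\varepsilon_t\}$ be i.i.d., let $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$, and let $y_t$ be a fixed measurable function of $(\varepsilon_t,\varepsilon_{t-1},\ldots)$. Let $\mathcal T\subset(0,1)$ be a compact interval, possibly a single point. We consider the model
$$
Q_\tau(y_t\mid\mathcal F_{t-1})=\phi_0(\tau)+\sum_{j\ge1}\phi_j(\tau)y_{t-j},\qquad\tau\in\mathcal T. \tag{2.1}
$$
Its order $p\in\{0,1,\ldots,\infty\}$ is the last lag whose coefficient is not identically zero on $\mathcal T$. Write
$$
e_{t,\tau}=y_t-Q_\tau(y_t\mid\mathcal F_{t-1}),\qquad\psi_\tau(u)=\tau-I(u<0),\qquad\rho_\tau(u)=u\psi_\tau(u).
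$$
In addition, let $\mu=Ey_t$, $x_t=y_t-\mu$, $X_{t,k}=(1,x_{t-1},\ldots,x_{t-k})'$ and $\Gamma_k=E(X_{t,k}X_{t,k}')$. Coordinates are numbered $0,\ldots,k$.

Let $u_{t,k}$ be the population least squares residual of $x_{t-k}$ on $X_{t,k-1}$, and let $\sigma_k^2=Eu_{t,k}^2$. The QPACF of Li, Li and Tsai (2012) is
$$
\phi_{kk,\tau}=\frac{E\{\psi_\tau(y_t-\beta'X_{t,k-1})\,y_{t-k}\}}{\sqrt{\tau-\tau^2}\,\sigma_k},
$$
where $\beta$ minimizes $E\rho_\tau(y_t-\beta'X_{t,k-1})$. It vanishes for $k>p$.

Below, $\|\cdot\|_q$ is the $L^q$ norm, and $c,C,\pi_0>0$ and $\varrho\in(0,1)$ are constants.

**Assumption 1.** For all $q\ge1$ and $m\ge0$, $\|y_0\|_q\le(Cq)^C$ and $\|y_0-E(y_0\mid\varepsilon_0,\ldots,\varepsilon_{-m})\|_2\le C\varrho^m$.

**Assumption 2.** Model (2.1) holds with $|\phi_j(\tau)|\le C\varrho^j$. Given $\mathcal F_{t-1}$, the error $e_{t,\tau}$ has a density $f_{t-1,\tau}(u)$ on $|u|\le\pi_0$. This density is bounded by $C$ and is $C$-Lipschitz in $(\tau,u)$. For all $k$ and $\tau\in\mathcal T$, the eigenvalues of
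$$
H_k=E\{f_{t-1,\tau}(0)X_{t,k}X_{t,k}'\}
$$
are at least $c$.

We call the model *linear* if, in addition, $e_{t,\tau}-\varepsilon_t$ is nonrandom and $\phi(z)=1-\sum_{j\ge1}\phi_jz^j$ has no zeros in $|z|\le1$. Linearity is assumed only where it is stated.

### 2.2 Sample quantile partial autocorrelation

Let $\mathbf z_{t,k}=(1,y_{t-1},\ldots,y_{t-k})'$. Using $t=k+1,\ldots,n$, let $r_t$ be the residuals from the quantile regression of $y_t$ on $\mathbf z_{t,k-1}$. Let $n\widetilde\sigma_k^2$ be the residual sum of squares from the least squares regression of $y_{t-k}$ on $\mathbf z_{t,k-1}$. The original sample QPACF is
$$
\widetilde\phi_{kk,\tau}=\frac{1}{\sqrt{\tau-\tau^2}\,\widetilde\sigma_k}\cdot\frac1n\sum_{t=k+1}^n\psi_\tau(r_t)y_{t-k}. \tag{2.2}
$$
Here the fit is a basic solution, chosen uniformly at random if there are several. Some modification of (2.2) is necessary at long lags.

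**Lemma 1.** *Let $y_t$ be i.i.d. $N(\mu,1)$ and $1\le k\le n/2$. Then*
$$
\max_{\mu=\pm1}P\{|\widetilde\phi_{kk,1/2}|\ge k/(2n)\}\ge1/4-o(1).
$$

Thus the root-$n$ limit can fail once $k/\sqrt n\to\infty$. The cause is the $k$ residuals that are exactly zero, all of which receive the score $\tau$.

Smoothing removes this difficulty. Let $w$ be a smooth symmetric density supported on $[-1,1]$, with $\sup|w^{(d)}|\le(Cd)^{Cd}$ for $d\ge1$. An example is $w(u)\propto\exp\{-1/(1-u^2)\}$. Put
$$
\rho_{\tau,h}(u)=\int\rho_\tau(u+hv)w(v)\,dv,\qquad\psi_{\tau,h}=\rho_{\tau,h}',\qquad h=(k/n)^\gamma,
$$
where $\gamma\in(1/4,1/2)$ is fixed. This is the interior of the range of exponents in He et al. (2023). The *smoothed sample QPACF* $\widehat\phi_{kk,\tau}$ is (2.2) with $\rho_\tau$ and $\psi_\tau$ replaced by $\rho_{\tau,h}$ and $\psi_{\tau,h}$.

## 3 Quantile autoregressive modeling

Let
$$
L=\log n,\quad k_0=\min(p,\lceil L^2\rceil),\quad J_n=\lceil L^{21}\rceil,\quad c_0=\min\{\tfrac12-\gamma,\ \tfrac\gamma2,\ 2\gamma-\tfrac12\}>0.
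$$
The largest lag $K=K_n$ is only required to satisfy
$$
K\le n/L^A. \tag{3.1}
$$
The sufficiently large constant $A$ depends on $\gamma$, $w$, $\mathcal T$ and the constants in the assumptions. It is chosen so that the error bounds below tend to zero. Powers of $L$ have not been optimized.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$, uniformly in $k$ and $\tau$. For random vectors of growing dimension, $W_n\approx W_n^*$ means that $P(W_n\in R)-P(W_n^*\in R)\to0$ uniformly over all rectangles $R$.

### 3.1 Model identification and estimation

Let $v_{t,k}=(H_k^{-1}X_{t,k})_k/(H_k^{-1})_{kk}$, which is the density-weighted counterpart of $u_{t,k}$, and let $\Omega_k=Ev_{t,k}^2/\sigma_k^2$. Let $B_1,B_2,\ldots$ be independent standard Brownian bridges. Our main result is the following.

**Theorem 1.** *Suppose that Assumptions 1 and 2 and (3.1) hold.*

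*(i) For each $\tau\in\mathcal T$, w.o.p. and simultaneously for all $k_0<k\le K$,*
$$
\Big|\sqrt n\,\widehat\phi_{kk,\tau}-\frac1{\sqrt n}\sum_{t=k+1}^n\frac{\psi_\tau(e_{t,\tau})v_{t,k}}{\sqrt{\tau-\tau^2}\,\sigma_k}\Big|\le L^C(k/n)^{c_0}.
$$
*For $k\ge J_n$, the same bound holds with $u_{t,k}$ in place of $v_{t,k}$.*

*(ii) Along every sequence $k_0<k\le K$, $\ \sqrt{n/\Omega_k}\,\widehat\phi_{kk,\tau}\to_dN(0,1)$.*

*(iii) For any sets $\mathcal T_n\subset\mathcal T$ whose cardinality is at most polynomial in $n$,*
$$
\{\sqrt n\,\widehat\phi_{kk,\tau}\}_{J_n\le k\le K,\ \tau\in\mathcal T_n}\approx\{B_k(\tau)/\sqrt{\tau-\tau^2}\}_{J_n\le k\le K,\ \tau\in\mathcal T_n}.
$$

For fixed $k$, $\Omega_k$ is the variance in Theorem 3 of Li, Li and Tsai (2012). Their limit therefore persists over almost the entire range of lags. Part (iii) shows that the conditional density, which must be estimated for their bands, disappears at long lags.

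We next consider the fitted coefficients of order $k$,
$$
(\widehat\phi_0(\tau),\ldots,\widehat\phi_k(\tau))'=\operatorname*{argmin}_\beta\sum_{t=k+1}^n\rho_{\tau,h}(y_t-\beta'\mathbf z_{t,k}).
$$
Let
$$
\Lambda=H_k^{-1}\frac1{n-k}\sum_{t=k+1}^n\psi_\tau(e_{t,\tau})X_{t,k}.
$$
Put $\mathcal J=\{1,\ldots,k\}$ if the model is linear or $k\le J_n$, and $\mathcal J=\{J_n,\ldots,k\}$ otherwise.

**Theorem 2.** *Under the conditions of Theorem 1, let $\max(k_0,1)\le k\le K$ and $\tau\in\mathcal T$. Then w.o.p. the fit is unique and*
$$
\max_{j\in\mathcal J}\sqrt n\,|\widehat\phi_j(\tau)-\phi_j(\tau)-\Lambda_j|\le L^C(k/n)^{c_0}.
$$
*Moreover, $\{\sqrt n(\widehat\phi_j(\tau)-\phi_j(\tau))\}_{j\in\mathcal J}\approx\{Z_j\}_{j\in\mathcal J}$, where $Z\sim N\{0,(\tau-\tau^2)H_k^{-1}\Gamma_kH_k^{-1}\}$.*

The proof also shows that the sample Gram matrix and the Hessian at the fit are consistent in spectral norm. Hence the usual sandwich standard errors can be used.

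### 3.2 Model diagnostics

An order can be checked by asking whether any later lag matters at any quantile. To this end, define
$$
T_k=\sup_{\tau\in\mathcal T}\sqrt n\,|\widehat\phi_{kk,\tau}|,\qquad\Psi(z)=P\Big\{\sup_{\tau\in\mathcal T}\frac{|B_1(\tau)|}{\sqrt{\tau-\tau^2}}\le z\Big\}.
$$
For a threshold $z_n$, let $\widehat p$ be the largest $k\le K$ with $T_k>z_n$, and let $\widehat p=0$ if there is none. Jirak (2012) used a rule of this kind for Yule–Walker coefficients.

**Theorem 3.** *Under the conditions of Theorem 1, suppose that $\log K/\log\log n\to\infty$. Then*
$$
\sup_z\Big|P\Big(\max_{k_0<k\le K}T_k\le z\Big)-\Psi(z)^K\Big|\to0.
$$
*If also $p<\infty$, $z_n\le L$ and $\Psi(z_n)^K\to1-\alpha$, then $P(\widehat p=p)\to1-\alpha$.*

Accordingly, the lines $\pm z_n/\sqrt n$ form a simultaneous band that does not depend on the distribution of the series. A crossing after lag $p$ gives a test of the QAR($p$) model with asymptotic level $\alpha$. For a single quantile, $\Psi(z)=2\Phi(z)-1$, and $z_n=\sqrt{2\log K}$ identifies the order consistently.

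## 4 Examples

### 4.1 Two classes of models

A causal invertible ARMA series is a linear model, possibly with $p=\infty$. It satisfies both assumptions if its i.i.d. innovations have $\|\varepsilon_0\|_q\le(Cq)^C$ and a positive Lipschitz density.

Next, consider the model of Koenker and Xiao (2006),
$$
y_t=\phi_0(\varepsilon_t)+\sum_{j=1}^p\phi_j(\varepsilon_t)y_{t-j},
$$
with $\varepsilon_t$ uniform on $[0,1]$. Suppose that $\phi_j\in C^2[0,1]$, that $\sum_{j\ge1}\sup|\phi_j|<1$, and that $\phi_0'(u)+\sum_j\phi_j'(u)y_{t-j}\ge c$ for all $u$, almost surely. The recursion is a contraction with a bounded solution, so Assumption 1 holds. The conditional density is Lipschitz and bounded above and below on its support. The series also has the spectral density of a causal AR($p$) model, which is bounded away from zero. Hence Assumption 2 holds.

### 4.2 A weak remote lag

A long plot is most useful when the true order may itself be large. Take a linear model with $p<\infty$ and $\mathcal T=\{\tau\}$. Suppose that the density $f$ of $e_{t,\tau}$ satisfies
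$$
\int f(u)\log\frac{f(u)}{f(u+v)}\,du\le\frac{\mathcal Iv^2}{2}\qquad\text{for all }v.
$$
For $p<r\le K$, let $P_r$ be the law of $(y_1,\ldots,y_n)$ when the term $b(y_{t-r}-\mu)$ is added to the recursion for $t>r$. Assume that $nb^2=O(\log n)$. Put $\sigma^2=\operatorname{var}(e_{t,\tau})$ and $\mathcal I_\tau=f(0)^2/(\tau-\tau^2)$.

**Theorem 4.** *Suppose that the unperturbed model satisfies the conditions of Theorem 1. Let $K\to\infty$ and $a\in(0,1)$.*

*(i) If $\mathcal I_\tau\sigma^2nb^2\ge(2+2a)\log K$ and $z_n^2=(2+a)\log K$, then $\min_rP_r(\widehat p=r)\to1$.*

*(ii) If $p=0$ and $\mathcal I\sigma^2nb^2\le(2-a)\log K$, then every estimator $\bar p$ satisfies $\limsup_n\min_rP_r(\bar p=r)\le1-a/2$.*

Thus the plot identifies orders as large as $n/L^A$ at the optimal signal rate $\sqrt{\log K/n}$. For standard Laplace errors and $\tau=1/2$, we have $\mathcal I=\mathcal I_\tau=1$, and the two thresholds coincide.

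## 5 Discussion

We have shown that the smoothed QPACF can be read simultaneously over quantiles and over nearly all lags. The results have three limitations. First, they use stronger tail and dependence conditions than those of Jirak (2012), and the large powers of $\log n$ give no finite-sample guidance. Second, for nonlinear models, Theorem 2 does not cover the coefficients below lag $J_n$ in a long fit. Third, the proof needs smoothing. Lemma 1 rules out (2.2) as it stands, but we do not know whether a centered or rank-score version of the unsmoothed statistic is valid throughout (3.1).

## Appendix: technical proofs

**Proof of Lemma 1.** Write $y_t=\mu+\eta_t$. The residuals and $\widetilde\sigma_k$ do not depend on $\mu$. Let $N_+$, $N_-$ and $N_0$ count the positive, negative and zero residuals. Then
$$
D=\sum_t\psi_{1/2}(r_t)=(N_+-N_-+N_0)/2.
$$
We have $N_0\ge k$, and the map $\eta\mapsto-\eta$ shows that $N_+-N_-$ is symmetrically distributed. Hence $P(D\ge k/2)\ge1/2$.

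The sums in (2.2) for $\mu=1$ and $\mu=-1$ differ by $2D$. So one of them has modulus at least $k/2$ with probability at least $1/4$. Finally, $\widetilde\sigma_k^2\le n^{-1}\sum_t\eta_t^2=1+o_p(1)$. ∎

**Notation and preliminary bounds.** We suppress $\tau$ and $k$, and write
$$
\kappa=k/n,\quad\lambda=\kappa^{1/2}/h,\quad\omega=\kappa^{c_0},\quad m=\lceil L^2\rceil,\quad\xi_t=\psi_\tau(e_t),\quad\mathbb E_n=\frac1{n-k}\sum_{t=k+1}^n.
$$
Also, $\psi_h=\psi_{\tau,h}$, and $|\cdot|$ is the Euclidean or spectral norm. Note that $\lambda\le\omega$, $h^{1/2}\le\omega$ and $h^2\le\kappa^{1/2}$.

A quantity is *negligible* if it is $O(n^{-D})$ for every $D$ (w.o.p., if it is random). We write $Y\prec b$, or $Y=O_\prec(b)$, if $|Y|\le L^Cb$ w.o.p. These bounds are uniform, so they hold simultaneously over polynomially many indices. Constants $C$ never depend on $A$. We choose $A$ last, so that $L^C\omega\to0$ for each of the finitely many values of $C$ that occur.

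For deterministic $\mathbf a$, a finite set $I$ of times, and $q\ge2$,
$$
\|\mathbf a'X_t\|_q\le q^C|\mathbf a|,\qquad\Big\|\sum_{t\in I}\xi_t\mathbf a'X_t\Big\|_q\le q^C(\#I)^{1/2}|\mathbf a|. \tag{A.1}
$$
To see this, follow Wu (2005) and write $x_t=\sum_{i\ge0}d_{t,i}$, where $d_{t,i}=E(x_t\mid\mathcal F_{t-i})-E(x_t\mid\mathcal F_{t-i-1})$. Assumption 1 and $E|d|^q\le\|d\|_2\|d\|_{2q-2}^{q-1}$ give $\|d_{t,i}\|_q\le q^C\varrho^{i/q}$. Burkholder's inequality for each $i$ gives the first bound, and a further application gives the second. In particular, the eigenvalues of $\Gamma$ and $H$ are bounded above and away from zero.

Define $\tilde x_t$ and $\tilde e_t$ by taking the conditional expectations of $x_t$ and $e_t$ given $\varepsilon_{t-m},\ldots,\varepsilon_t$, clipping them at a large power of $L$, and recentering $\tilde x_t$. The approximation errors are negligible, both w.o.p. and in each fixed $L^q$. Form $\tilde X_t$ from $\tilde x_t$, and put $\tilde H=E\{\psi_h'(\tilde e_t)\tilde X_t\tilde X_t'\}$. Assumption 2 and the symmetry of $w$ give
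$$
E\{\psi_h(e_t)\mid\mathcal F_{t-1}\}=O(h^2),\qquad|\tilde H-H|\le Ch,\qquad|E\{I(|\tilde e_t|\le2h)\tilde X_t\tilde X_t'\}|\le Ch. \tag{A.2}
$$

By independence, $\tilde H_{ij}=0$ for $|i-j|>m$. As in Demko, Moss and Smith (1984), we approximate the inverse by a polynomial. For a small constant $c_1$, the matrix $G=c_1\sum_{i=0}^m(I-c_1\tilde H)^i$ differs negligibly from $\tilde H^{-1}$ and has bandwidth $M=m^2$.

For linear models with $k>J_n$, we also use the *white noise setting*. There $X_t$ is replaced by
$$
U_t=(1,\eta_{t-1},\ldots,\eta_{t-k-m})',\qquad\eta_t=e_t-Ee_t,
$$
while $h$ and $\mathbb E_n$ are unchanged. The clipped variables then depend on $\varepsilon_t$ only, $G$ is diagonal, and we take $M=0$. In both settings all lags are at most $2k$, and the clipped variables at time $t$ are functions of $\varepsilon_{t-M},\ldots,\varepsilon_t$.

**Forests.** Consider a forest with $N\le L^5$ vertices. Each vertex has one *slot* for each incident edge. It may have further slots, called *legs*, whose lags are fixed. There are at most $2N$ legs in total.

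A vertex $v$ with $s$ slots carries an array $F_v(t)$. This is either $\chi_v(\tilde e_t)\tilde X_t^{\otimes s}$ for a bounded function $\chi_v$, or that array minus its expectation. Each edge carries $G$ or the identity matrix. The *value* $\mathcal V$ of the forest is obtained by contracting the arrays $\mathbb E_nF_v$ along the edges through these matrices. With maxima taken over all entries, put
$$
b(F)=\kappa^{1/2}\max\|F\|_\infty+\max|EF|.
$$

**Lemma 2.** *(i) $|E\mathcal V|\le L^{CN}\prod_vb(F_v)$.*

*(ii) Suppose that the forest has $q$ trees, each with exactly one leg, and that every leg has lag greater than $L^{16}M$. Then $|E\mathcal V|\le k^{-q/2}L^{CN}\prod_vb(F_v)$.*

**Proof of Lemma 2.** *Step 1: patterns.* Expand $\mathcal V$ as a sum over configurations. A configuration specifies a time $t_v$ for each vertex and a lag for each edge slot, the two lags on an edge differing by at most $M$.

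Attach the point $t_v$ to vertex $v$, and the point $t_v-i$ to a slot of $v$ with lag $i$. There are $P\le5N$ labeled points. Join two points if their distance is at most $M$, and call the connected components *classes*.

Suppose that a slot point is alone in its class. Its lag is then nonzero, and its variable $\tilde x$ is centered and independent of all other variables in the product. Any expectation subtracted from this entry of $F_v$ is zero for the same reason. The configuration therefore contributes nothing, and we discard it.

The *pattern* of a remaining configuration consists of its classes, the differences between points within each class, and the difference of the two lags on each edge. There are at most $L^{CN}$ patterns. We claim that the configurations with a given pattern lie in an affine space of dimension
$$
D\le N\ \text{ in case (i)},\qquad D\le N-q/2\ \text{ in case (ii)}. \tag{A.3}
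$$

*Step 2: the first bound in (A.3).* Root each tree, choosing the vertex with the leg in case (ii). For an edge $e$, let $d_e$ be the time of the child minus that of the parent. The root times and the $d_e$ are $N$ parameters. They determine all vertex points and leg points, which we call *anchors*.

Define a multigraph $\mathcal S$ whose nodes are the classes. Each forest edge $e$ gives an edge of $\mathcal S$ between the classes of its two slot points. These two points differ by $d_e$ plus a constant fixed by the pattern. Hence, given the $d_e$, one point in a component of $\mathcal S$ determines all the others.

Suppose that $f$ components contain no anchor. Then the configuration is an affine function of $N+f$ parameters. In a component with no anchor, every node has degree at least two, so there is a cycle, possibly a loop. This cycle imposes a relation
$$
\sum_{e\in\text{cycle}}\pm d_e=\text{constant}. \tag{A.4}
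$$
The $f$ relations have disjoint nonempty supports. Thus $D\le N$.

*Step 3: the second bound in (A.3).* We need $q/2$ further independent relations. Classify each tree by the component of $\mathcal S$ that contains its leg point.

*Type 1: the component has no other anchor.* The class of the leg has degree at least one, and all other nodes have degree at least two. The component therefore contains a cycle, which gives another relation (A.4).

*Type 2: the component contains an anchor of another tree.* A path to that anchor expresses the difference of the two root times as an affine function of the $d_e$.

*Type 3: there are other anchors, all of them vertices of the same tree.* Choose one, say $v$. Compare a path in $\mathcal S$ from the leg to $v$ with the path in the tree from the root to $v$. If the leg has lag $\ell$, then
$$
\sum_{e\in\text{path in }\mathcal S}\pm d_e-\sum_{e\in\text{tree path}}d_e=\ell+\text{constant}. \tag{A.5}
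$$

Let $q_1,q_2,q_3$ count the three types. Points in one class differ by at most $PM$, so the constants in (A.4) and (A.5) have modulus at most $3P^2M$.

The $f+q_1+q_3$ relations (A.4) and (A.5) use distinct components of $\mathcal S$, and their tree paths lie in distinct trees. Thus each $d_e$ occurs at most twice among them, once through $\mathcal S$ and once through a tree path.

Link two of these relations if they share a variable. In any linear dependence among the left sides, linked relations have coefficients of equal modulus and prescribed relative sign. Each connected group of relations therefore has at most one dependence up to scale, and its coefficients can be taken to be $\pm1$.

A group with no relation (A.5) is a single relation (A.4), and has no dependence. A dependence in a group with exactly one relation (A.5) would give $\ell\le3P^3M\le L^{16}M$, which is excluded. Hence at most $q_3/2$ groups have a dependence, and the rank is at least $f+q_1+q_3/2$.

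The relations of type 2 define a loopless graph on the trees, with at least $q_2$ nonisolated nodes. Their rank in the root times is therefore at least $q_2/2$. The other relations do not involve root times. The total rank is at least $f+q/2$, which proves (A.3).

*Step 4: summation.* Group the vertices into clusters by joining $v$ and $v'$ when $|t_v-t_{v'}|\le2k+M$. Fix one of the at most $N^N$ possible partitions, with $n_c$ clusters of which $n_s$ are singletons. The factor at a singleton is independent of the rest. So the expectation of each term is at most
$$
C^N\prod_{\text{singletons}}\max|EF_v|\prod_{\text{others}}\max\|F_v\|_\infty.
$$

Cut the time axis into intervals of length $k$. There are at most $L^{CN}\kappa^{-n_c}$ assignments of vertices to intervals that are compatible with the clusters. Each assignment confines the configuration to a box with sides at most $2k+1$. An affine space of dimension $D$ meets this box in at most $(2k+1)^D$ lattice points.

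After multiplication by $(n-k)^{-N}$, the number of configurations is therefore at most $L^{CN}\kappa^{N-n_c}k^{D-N}$. Since $N-n_c\ge(N-n_s)/2$, each vertex that is not a singleton receives a factor $\kappa^{1/2}$. The lemma now follows from (A.3). ∎

Let $\tilde\Delta=\mathbb E_n\chi(\tilde e_t)\tilde X_t\tilde X_t'-E\chi(\tilde e_t)\tilde X_t\tilde X_t'$. A diagonal entry of $\tilde\Delta^q$ is the value of a path with $q$ vertices and two legs. Lemma 2(i) gives $E\operatorname{tr}\tilde\Delta^q\le n(L^C\kappa^{1/2}\sup|\chi|)^q$. Taking $q=2m$, we obtain
$$
\tilde\Delta\prec\kappa^{1/2}\sup|\chi|,\qquad\text{and in particular}\qquad\mathbb E_nX_tX_t'-\Gamma\prec\kappa^{1/2}. \tag{A.6}
$$

We now turn to the fit. Let $k\ge\max(k_0,1)$. Then $e_t^{(k)}=e_t+\sum_{j>k}\phi_jy_{t-j}$ differs negligibly from $e_t$. Define
$$
\mathcal L(\delta)=\mathbb E_n\rho_{\tau,h}(e_t^{(k)}-\delta'X_t),\qquad g=-\nabla\mathcal L.
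$$
A minimizer has $\widehat\delta_j=\widehat\phi_j-\phi_j$ for $j\ge1$. In the white noise setting, we use $e_t$ in place of $e_t^{(k)}$, and form $H$ and $\Lambda$ from $U_t$.

**Lemma 3.** *The following statements hold in both settings.*

*(i) The minimizer $\widehat\delta$ is unique w.o.p., and $\widehat\delta\prec\kappa^{1/2}$. Uniformly on $|\delta-\widehat\delta|\le L^Cn^{-1/2}$, we have $\nabla^2\mathcal L(\delta)-H\prec\omega$.*

*(ii) $\widehat\delta_j-\Lambda_j\prec n^{-1/2}\omega$ for $j\ge J_n$. This holds for all $j\ge1$ if $k\le J_n$, and also in the white noise setting.*

*(iii) If a possibly random $\delta$ satisfies any one of $\delta-\widehat\delta\prec n^{-1/2}$, $g(\delta)\prec n^{-1/2}$ and $\mathcal L(\delta)-\mathcal L(\widehat\delta)\prec n^{-1}$, then it satisfies all three, and*
$$
\widehat\delta=\delta+H^{-1}g(\delta)+O_\prec(n^{-1/2}\omega).
$$

**Proof of Lemma 3.** *Step 1: the expansion.* Let $F_d(t)=\psi_h^{(d)}(\tilde e_t)\tilde X_t^{\otimes(d+1)}$, with $\tilde H$ subtracted when $d=1$. For $1\le d\le m+1$, the function $\psi_h^{(d)}$ is supported on $[-h,h]$ and bounded by $L^{Cd}h^{-d}$. By (A.2),
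$$
b(F_0)\le L^Ch\lambda,\qquad b(F_1)\le L^C\lambda,\qquad b(F_d)\le L^{Cd}h^{1-d}\quad(2\le d\le m). \tag{A.7}
$$
For an ordered rooted tree $T$ whose root has subtrees $T_1,\ldots,T_d$, with $d\ge0$, define recursively
$$
V_T=\mathbb E_nF_d[\theta_{T_1},\ldots,\theta_{T_d}],\qquad\theta_T=\frac{(-1)^d}{d!}GV_T,
$$
where the brackets denote contraction.

Let $\nu(T)$ be the number of vertices with at most one child. Then $T$ has at most $2\nu(T)-1$ vertices, so at most $16^\nu$ trees have $\nu(T)=\nu$. The sums $\Theta_\nu=\sum_{\nu(T)=\nu}\theta_T$ satisfy $G^{-1}\Theta_1=\mathbb E_nF_0$ and, for $\nu\ge2$,
$$
G^{-1}\Theta_\nu=-\mathbb E_nF_1[\Theta_{\nu-1}]+\sum_{d=2}^\nu\frac{(-1)^d}{d!}\sum_{\nu_1+\cdots+\nu_d=\nu}\mathbb E_nF_d[\Theta_{\nu_1},\ldots,\Theta_{\nu_d}]. \tag{A.8}
$$

Let $\nu(T)=\nu\le m$ and $q=2m$. If vertex $v$ has $d_v$ children, then $\sum_v(1-d_v)=1$. The product of the bounds (A.7) over $T$ is therefore at most $h(L^C\lambda)^\nu$.

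Up to a factor of modulus at most one, $(V_{T,\ell})^q$ is the value of $q$ copies of $T$, each with a leg of lag $\ell$. Similarly, $\mathbb E_n(\tilde X_t'\theta_T)^q$ corresponds to $q$ copies of $T$ joined to a new vertex with $\chi=1$. Apply Lemma 2(i), sum over trees by Minkowski's inequality, and use Markov's inequality and the bandedness of $G$. Since $n^{1/q}$ is bounded, there is a $\zeta=L^C\lambda$ such that, w.o.p. for all $\nu\le m$,
$$
\max_j|\Theta_{\nu,j}|+\max_t|\tilde X_t'\Theta_\nu|\le h\zeta^\nu. \tag{A.9}
$$
If $j\ge J_n$, or if $M=0$ and $j\ge1$, then $G_{j\ell}\ne0$ implies $\ell>L^{16}M$. For these $j$, Lemma 2(ii) gives
$$
|\Theta_{\nu,j}|\le k^{-1/2}h\zeta^\nu. \tag{A.10}
$$

*Step 2: the expansion solves the estimating equation.* Put $\delta^\circ=\sum_{\nu\le m}\Theta_\nu$. By (A.9), $\max_t|\tilde X_t'\delta^\circ|\le2h\zeta\prec\kappa^{1/2}$. Hence $\delta^\circ\prec\kappa^{1/2}$ by (A.6). On the unit ball, $g$ and its derivative differ negligibly from
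$$
\tilde g(\delta)=\mathbb E_n\psi_h(\tilde e_t-\delta'\tilde X_t)\tilde X_t
$$
and its derivative.

Expand $\tilde g(\delta^\circ)$ to order $m$ by Taylor's formula, and use (A.8). Apart from the negligible vector $(G^{-1}-\tilde H)\delta^\circ$, what remains is $-\mathbb E_nF_1[\Theta_m]$, the terms with $\nu_1+\cdots+\nu_d>m$, and the Taylor remainder. An integer $\nu$ has at most $2^\nu$ compositions, so (A.9) bounds their total by $n^C\sum_{\nu\ge m}(L^C\zeta)^\nu$. Since $m\ge L^2$, it follows that $g(\delta^\circ)$ is negligible.

*Step 3: curvature.* Let $|\delta-\delta^\circ|\le L^Cn^{-1/2}$. Since $\tilde X_t\prec k^{1/2}$, we have $\max_t|\tilde X_t'\delta|\le L^C\kappa^{1/2}\le h$. Consequently,
$$
|\psi_h'(\tilde e_t-\delta'\tilde X_t)-\psi_h'(\tilde e_t)|\le L^C\kappa^{1/2}h^{-2}I(|\tilde e_t|\le2h).
$$
By (A.2) and (A.6), $\nabla^2\mathcal L(\delta)-H\prec\lambda+h$ uniformly on this ball. The convex function $\mathcal L$ thus has a unique minimizer, at negligible distance from $\delta^\circ$. This proves (i).

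Outside a ball of radius $R=L^Cn^{-1/2}$ around $\widehat\delta$, convexity gives $|g(\delta)|\ge cR$ and $\mathcal L(\delta)-\mathcal L(\widehat\delta)\ge cR^2$. Each condition in (iii) therefore places $\delta$ in such a ball. Integrating the Hessian proves (iii).

*Step 4: the leading term.* Recall that $k^{-1/2}h\lambda=n^{-1/2}$. For the coordinates in (ii), we get $\sum_{\nu=2}^m\Theta_{\nu,j}\prec n^{-1/2}\lambda$ from (A.10), or from (A.9) when $k\le J_n$.

Because the density is bounded, $\psi_\tau(\tilde e_t)=\xi_t$ w.o.p. Put $D_t=\psi_h(\tilde e_t)-\psi_\tau(\tilde e_t)$. Up to a negligible error,
$$
\Theta_1-\Lambda=G\,\mathbb E_nD_t\tilde X_t+(G-H^{-1})\mathbb E_n\xi_tX_t.
$$
Each coordinate of the last term is $O_\prec(n^{-1/2}h)$ by (A.1).

The variables $D_t\tilde X_{t,i}$ are bounded by $L^C$ and have variance at most $L^Ch$. For fixed $i$, each shares innovations with $O(m)$ others, so they split into $O(m)$ families of independent variables. By Bernstein's inequality, their average is within $O_\prec\{(h/n)^{1/2}\}$ of its mean.

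This mean is zero for $i>M$, which covers every $i$ that $G$ connects to a coordinate in (A.10). In all cases it is $O(h^2)$ by (A.2), and $h^2\prec n^{-1/2}\omega$ when $k\le J_n$. This proves (ii). ∎

**Lemma 4.** *Let $Y_t$ have polynomially many coordinates, each of the form $\psi_\tau(e_{t,\tau})\mathbf a'X_{t,K}$ with deterministic $\tau$ and $c\le|\mathbf a|\le C$. If each coordinate of $W-n^{-1/2}\sum_{t=1}^nY_t$ is $O_\prec(L^{-c_0A})$, then $W\approx N(0,\operatorname{var}Y_t)$.*

**Proof of Lemma 4.** Divide the sample into $N\asymp L^{A/2}$ blocks of equal length, each preceded by a gap of length $K+m$. By (A.1), the gaps and leftover times contribute $O_\prec(L^{-A/4})$ to each coordinate.

In each block, replace the innovations that precede its gap by fresh independent copies. This changes the block sum negligibly, preserves its law, and makes the block sums independent. By the martingale property, each normalized block sum has covariance $\operatorname{var}Y_t$. By (A.1) with $q=L$, its maximum norm has fourth moment at most $B=L^C$.

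Proposition 2.1 of Chernozhukov, Chetverikov and Kato (2017) applies to $N$ independent centered vectors in $\mathbb R^d$ with this moment bound and with variances bounded below. It bounds the Gaussian approximation error over rectangles by
$$
C\{B^2\log^7(dN)/N\}^{1/6}+C\{B^2\log^3(dN)/N^{1/2}\}^{1/3}.
$$
This tends to zero for large $A$. By Nazarov's inequality (their Lemma A.1), moving the faces of a rectangle by $s$ changes its Gaussian probability by at most $Cs\sqrt{\log(2d)}$. This absorbs the remaining errors, including the normalizing factor $1+O(L^{-A/2})$. ∎

**Proof of Theorem 1.** Let $\check\delta$ minimize $\mathcal L$ subject to $\delta_k=-\phi_k$. This is the fit used in $\widehat\phi_{kk,\tau}$. Since $k>k_0$, the coefficient $\phi_k$ is zero or negligible.

By Lemma 3(ii) and (A.1), $\widehat\delta_k\prec n^{-1/2}$. Resetting this coordinate to $-\phi_k$ increases the loss by $O_\prec(n^{-1})$. Hence Lemma 3(iii) applies to $\check\delta$.

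The first-order conditions give $g(\check\delta)=s\iota$, where $\iota$ is the last unit vector and $s=\mathbb E_n\psi_h(r_t)y_{t-k}$. Taking the last coordinate in Lemma 3(iii), we obtain
$$
s=\Lambda_k/(H^{-1})_{kk}+O_\prec(n^{-1/2}\omega)=\mathbb E_n\xi_tv_{t,k}+O_\prec(n^{-1/2}\omega).
$$
By (A.6), $\widetilde\sigma_k^2-\sigma_k^2\prec\kappa^{1/2}$. This proves the first claim in (i).

Now let $k\ge J_n$ and $\tilde\Gamma=E\tilde X_t\tilde X_t'$. The polynomial approximation used for $G$ shows that $\tilde\Gamma^{-1}\iota$ is negligible outside the indices $j\ge k-M$. For $j>2m$, independence shows that column $j$ of $\tilde H$ is $\tilde H_{00}$ times column $j$ of $\tilde\Gamma$. Thus $\tilde H\tilde\Gamma^{-1}\iota=\tilde H_{00}\iota$ up to a negligible error. By (A.2),
$$
\frac{H^{-1}\iota}{(H^{-1})_{kk}}=\frac{\Gamma^{-1}\iota}{(\Gamma^{-1})_{kk}}+O(h).
$$
These are the coefficient vectors of $v_{t,k}$ and $u_{t,k}$, so (A.1) completes (i).

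Extending the sum in (i) to $t=1,\ldots,n$ costs $O_\prec(\kappa^{1/2})$. Lemma 4 then gives (ii). For (iii), the variables $u_{t,k}/\sigma_k$ are orthonormal in $k$, and
$$
E\{\psi_\tau(e_{t,\tau})\psi_{\tau'}(e_{t,\tau'})\mid\mathcal F_{t-1}\}=\min(\tau,\tau')-\tau\tau'.
$$
The covariance in Lemma 4 is therefore exactly that of the standardized independent bridges. ∎

**Proof of Theorem 2.** The Gaussian approximation follows from the expansion and Lemma 4. The expansion follows from Lemma 3, except in a linear model with $k>J_n$, which we now treat.

Write $1/\phi(z)=\sum_{i\ge0}a_iz^i$, where the $a_i$ decay geometrically. Let $S$ be the $(k+m+1)\times(k+1)$ matrix with $S_{00}=1$, $S_{ij}=a_{i-j}$ for $1\le j\le i$, and zeros elsewhere. We omit negligible errors for the rest of the proof, and mark quantities in the white noise setting by $U$. Then $X_t=S'U_t$ and $H=S'H_US$.

Split a vector into its head, with indices at most $k-m$, and its tail. Define the $(k+1)\times(k+m+1)$ matrix $R$ as follows. Column zero is the intercept unit vector. For $1\le j\le k-m$, column $j$ holds the coefficients of $z^j\phi(z)$ up to degree $k$. The other columns vanish.

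Then $SR\mathbf a=\mathbf a$ for head vectors $\mathbf a$. Hence the bounded matrix $\Pi=H^{-1}S'H_U$ agrees with $R$ on head vectors. Also, $\Pi\Lambda^U=\Lambda$.

By Lemma 3(ii), $\widehat\delta^U=\Lambda^U+\mathbf r$, where $\mathbf r_j\prec n^{-1/2}\omega$ for all $j\ge1$. The tail has only $2m$ coordinates, so $\widehat\delta^U_{\rm tail}\prec n^{-1/2}$. Lemma 3(iii) in the white noise setting gives
$$
g(R\widehat\delta^U)=S'g_U(\widehat\delta^U_{\rm head})=S'H_U\widehat\delta^U_{\rm tail}+O_\prec(n^{-1/2}\omega).
$$
Applying Lemma 3(iii) in the original setting, we conclude that
$$
\widehat\delta=\Pi\widehat\delta^U+O_\prec(n^{-1/2}\omega)=\Lambda+R\mathbf r+O_\prec(n^{-1/2}\omega).
$$
The matrix $R$ has bounded absolute row sums and does not mix the intercept with the slopes. This proves the expansion for all $j\ge1$. ∎

**Proof of Theorem 3.** Take a grid in $\mathcal T$ with mesh $n^{-5}$. Moving $\tau$ from a grid point by at most $n^{-5}$ adds to the loss an affine function whose gradient is $O(n^{-4})$ w.o.p. By Lemma 3(i), the restricted fit and its score change by $O(n^{-4})$. The bridges change by $O_\prec(n^{-5/2})$. By Nazarov's inequality, it suffices to work on the grid.

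Theorem 1(iii) shows that the distribution function of $\max_{J_n\le k\le K}T_k$ is uniformly within $o(1)$ of $\Psi^{K-J_n+1}$. Since $J_n/K\to0$, it is also within $o(1)$ of $\Psi^K$. In particular, this maximum exceeds $\sqrt{\log K}$ with probability tending to one.

For $k_0<k<J_n$, apply Theorem 1(i) and Lemma 4. Since $H_k$ is Lipschitz in $\tau$, each approximating Gaussian process has bounded variance and increment variance at most $C|\tau-\tau'|$. By chaining, its supremum has a uniformly sub-Gaussian tail. The maximum over these lags is therefore $O_p(\sqrt{\log J_n})=o_p(\sqrt{\log K})$. This proves the first claim.

If $p<\infty$, then $k_0=p$ for large $n$. It remains to show that $P(T_p>L)\to1$ when $p\ge1$. Take $k=p$ and a $\tau$ with $\phi_p(\tau)\ne0$. On $\{T_p\le L\}$, we have $g(\check\delta)\prec n^{-1/2}$. Lemma 3 then forces $\check\delta=o(1)$, contradicting $\check\delta_p=-\phi_p(\tau)$. ∎

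**Proof of Theorem 4.** Let $P$ be the unperturbed law. Under $P_r$,
$$
x_t=x_t^0+b\sum_{i\ge0}a_ix_{t-r-i}I(t-i>r),
$$
where $x_t^0$ is the unperturbed centered series. Since $b\to0$, we have $\max_t\|x_t\|_2\le\{1+o(1)\}\|x_0^0\|_2$. The chain rule for relative entropy gives
$$
\mathrm{KL}(P_r\,\|\,P)\le\{1+o(1)\}\,\mathcal Inb^2\operatorname{var}(x_0^0)/2=O(L). \tag{A.11}
$$
By Fano's inequality, when $p=0$ the average success probability of any estimator is at most $\{\max_r\mathrm{KL}(P_r\|P)+\log2\}/\log K$. This proves (ii).

For (i), use the inequality
$$
P_r(\mathcal E)\le\frac{\mathrm{KL}(P_r\|P)+\log2}{\log\{1/P(\mathcal E)\}}.
$$
By (A.11), an event determined by the sample that holds w.o.p. under $P$ has $P_r$-probability tending to one, uniformly in $r$. This applies jointly, over all $k$ and $t$, to Theorem 1(i), the second bound in (A.6), and the bounds $|x_t|+|u_{t,k}|\le L^C$. Here $e_t$ is still computed from the unperturbed coefficients.

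In a linear model, $v_{t,k}=u_{t,k}$ and $\sigma_k=\sigma$ for $k>p$. For $t>r$,
$$
E_r(\xi_t\mid\mathcal F_{t-1})=f(0)bx_{t-r}+O(b^2x_{t-r}^2).
$$
For $k\ge r$, (A.6) gives $\mathbb E_nx_{t-r}u_{t,k}=\sigma^2I(k=r)+O(L^C\kappa^{1/2})$. Thus, with $P_r$-probability tending to one and uniformly over $r\le k\le K$,
$$
\sqrt n\,\widehat\phi_{kk,\tau}=\sqrt{\mathcal I_\tau n}\,\sigma b\,I(k=r)+\mathcal M_k+o(1).
$$
After predictable truncation of $u_{t,k}$ at $L^C$, each $\mathcal M_k$ is a martingale sum with increments at most $L^Cn^{-1/2}$. On the same event, its predictable variance is $1+o(1)$.

By the inequality of Freedman (1975), the probability that this event occurs and $|\mathcal M_k|>z$ is at most $2\exp[-\{1-o(1)\}z^2/2]$ for $z\le L$. A union bound shows that no lag beyond $r$ crosses $z_n$, with probability tending to one. At lag $r$, the modulus of the drift exceeds $z_n$ by a diverging amount. Hence $\min_rP_r(\widehat p=r)\to1$. ∎

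## References

Bayati, M., Lelarge, M. and Montanari, A. (2015). Universality in polytope phase transitions and message passing algorithms. *Ann. Appl. Probab.* 25, 753–822.

Berk, K. N. (1974). Consistent autoregressive spectral estimates. *Ann. Statist.* 2, 489–502.

Bryc, W., Dembo, A. and Jiang, T. (2006). Spectral measure of large random Hankel, Markov and Toeplitz matrices. *Ann. Probab.* 34, 1–38.

Butcher, J. C. (1963). Coefficients for the study of Runge–Kutta integration processes. *J. Austral. Math. Soc.* 3, 185–201.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45, 2309–2352.

Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. *Math. Comp.* 43, 491–499.

El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci.* 110, 14557–14562.

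Fernandes, M., Guerre, E. and Horta, E. (2021). Smoothing quantile regressions. *J. Bus. Econom. Statist.* 39, 338–357.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3, 100–118.

Hammond, C. and Miller, S. J. (2005). Distribution of eigenvalues for the ensemble of real symmetric Toeplitz matrices. *J. Theoret. Probab.* 18, 537–566.

He, X., Pan, X., Tan, K. M. and Zhou, W.-X. (2023). Smoothed quantile regression with large-scale inference. *J. Econometrics* 232, 367–388.

He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. *J. Multivariate Anal.* 73, 120–135.

Jirak, M. (2012). Simultaneous confidence bands for Yule–Walker estimators and order selection. *Ann. Statist.* 40, 494–528.

Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica* 46, 33–50.

Koenker, R. and Xiao, Z. (2006). Quantile autoregression. *J. Amer. Statist. Assoc.* 101, 980–990.

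Lei, L., Bickel, P. J. and El Karoui, N. (2018). Asymptotics for high dimensional regression M-estimates: fixed design results. *Probab. Theory Related Fields* 172, 983–1079.

Lewis, R. and Reinsel, G. C. (1985). Prediction of multivariate time series by autoregressive model fitting. *J. Multivariate Anal.* 16, 393–411.

Li, G., Li, Y. and Tsai, C.-L. (2012). Quantile correlations and quantile autoregressive modeling. arXiv:1209.6487. Published in *J. Amer. Statist. Assoc.* 110 (2015), 246–261.

Welsh, A. H. (1989). On M-processes and M-estimation. *Ann. Statist.* 17, 337–361.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci.* 102, 14150–14154.

Xiao, H. and Wu, W. B. (2014). Portmanteau test and simultaneous inference for serial covariances. *Statist. Sinica* 24, 577–599.
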